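\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\pd}{\partial}
\newcommand{\cd}{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conds*}{Conditions}
\newtheorem*{props*}{Properties}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title[Cylindrical estimates without iteration]{Cylindrical estimates for convex curvature flows without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the cylindrical estimates of Andrews and Langford for closed $(m+1)$-convex hypersurfaces moving by a convex, degree one homogeneous function of curvature. The pinching function is an average over a Grassmannian, and its evolution can be read off from the chain rule. A single integral estimate is then converted into a pointwise one by an Alexandrov--Bakelman--Pucci argument. The proof uses neither the convexity estimate, nor a Sobolev inequality, nor Stampacchia iteration. It yields the convexity estimate as a by-product.
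\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth family $X:M^n\times[0,T)\to\R^{n+1}$ of immersions of a closed manifold, $n\geq 2$, which starts at $X_0$ and moves according to
\begin{equation}\label{eq:CF}\tag{CF}
\pd_tX=-F\nu\,.
\end{equation}
Here $\nu$ is the outer unit normal and $F=f(\kappa_1,\dots,\kappa_n)$, where $\kappa_1\leq\dots\leq\kappa_n$ are the eigenvalues of the Weingarten map $\WW$. The function $f$ is smooth, positive and symmetric on an open symmetric set $\Gamma\subset\R^n$, and its partial derivatives are positive. We study the class of speeds treated by Andrews and Langford \cite{AL}.

\begin{conds*}\mbox{}
\begin{enumerate}[(i)]
\item The set $\Gamma$ is a convex cone, and $f$ is homogeneous of degree one.
\item The function $f$ is convex.
\end{enumerate}
\end{conds*}

We normalise by $f(1,\dots,1)=1$, and write
\[
c_m:=f(\underbrace{0,\dots,0}_{m},1,\dots,1)
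\]
for the speed of the unit cylinder $\R^m\times S^{n-m}$ (defined by continuity if this point lies on $\pd\Gamma$).

As in \cite{AL}, we work inside a \emph{preserved cone}: a closed symmetric cone $\Gamma_0$, with $\Gamma_0\setminus\{0\}\subset\Gamma$, which contains the principal curvatures at all times. Andrews and Langford take its existence from \cite[Lemma 2.4]{ALM} and rely on it throughout. We reprove it in Proposition \ref{prop:preserved} when $\Gamma$ contains the positive cone, which is the generality in which it is recorded in \cite{LL,LM}. For other $\Gamma$ we regard it as part of the setting.

For these flows, Andrews, Langford and McCoy \cite{ALM} extended the convexity estimate of Huisken and Sinestrari \cite{HS99}: for each $\varepsilon>0$,
\begin{equation}\label{eq:convexity}
\kappa_1\geq-\varepsilon F-C_\varepsilon\,.
\end{equation}
Building on \eqref{eq:convexity}, Andrews and Langford obtained the following result \cite[Theorem 1.3]{AL}, of which we give a new proof.

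\begin{thm}[Cylindrical Estimate]\label{thm:CE}
Assume Conditions (i)--(ii), and let $X$ solve \eqref{eq:CF} with preserved cone $\Gamma_0$. Let $m\in\{0,\dots,n-2\}$, and suppose that $\kappa_1+\dots+\kappa_{m+1}\geq\beta F$ for some $\beta>0$. There is a smooth, non-negative, degree one homogeneous function $G_m$ of the principal curvatures, vanishing precisely where
\[
\kappa_1+\dots+\kappa_{m+1}\geq c_m^{-1}F\,,
\]
such that for every $\varepsilon>0$ there is a constant $C_\varepsilon=C_\varepsilon(n,f,\Gamma_0,\beta,X_0)$ with
\[
G_m\leq\varepsilon F+C_\varepsilon\quad\text{on}\quad M\times[0,T)\,.
\]
\end{thm}

The choice of $G_m$ is immaterial. Let $G$ be any continuous, degree one homogeneous function of curvature which vanishes wherever $G_m$ does. By compactness, $G\leq\delta F+C_\delta G_m$ on $\Gamma_0$ for every $\delta>0$, so $G$ obeys an estimate of the same form. In particular,
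\[
\kappa_1+\dots+\kappa_{m+1}\geq(c_m^{-1}-\varepsilon)F-C_\varepsilon\,.
\]

For the mean curvature flow, the cases $m=0$ and $m=1$ go back to Huisken \cite{Hu84} and to Huisken and Sinestrari \cite{HS09}. The proof in \cite{AL} follows their scheme. It builds a pinching function in two stages, checks the sign of its gradient terms by a three-part eigenvalue decomposition, controls a zero order term by means of \eqref{eq:convexity}, derives $L^p$-estimates, and ends with Stampacchia iteration. Langford's Poincar\'e-type inequality \cite[Proposition 2.7]{La}, which develops an idea of Brendle and Huisken \cite{BH}, makes \eqref{eq:convexity} unnecessary. The most economical proof we know of, due to Langford and McCoy \cite{LM}, takes this route and also localises the estimate. It retains the pinching function of \cite{AL}, the Michael--Simon inequality and the iteration. The last two also underlie the recent estimates of Cheng \cite{Ch}. Arguments of a different kind are available for convex solutions \cite{An94} and for embedded mean curvature flow \cite{Wh,HK}.

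Our proof differs from those of \cite{AL,LM} in two respects. First, we treat $\WW/F$ as the unknown. Every convex, non-increasing function of this tensor is a subsolution, simply by the chain rule. Replacing the sum over permutations in \cite{AL} by an integral over a Grassmannian produces such a function which is already \emph{strictly} convex where it is positive. No eigenvalue calculus and no second modification are needed.

Second, affine functions on $\R^{n+1}$ are annihilated by the parabolic operator associated with \eqref{eq:CF}. Touching a subsolution by these functions bounds its supremum in one step, in all dimensions $n\geq2$. This is the parabolic Alexandrov--Bakelman--Pucci argument of Krylov \cite{Kr} and Tso \cite{Tso}, with an extra variable in the normal direction as in Brendle's work on submanifolds \cite{Br}. We have not seen it applied to pinching estimates.

The integral estimate which joins these two steps is Huisken's \cite{Hu84}, with Simons' identity used as in \cite{BH,La}. We prove it in full.

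\section{Preliminaries}\label{sec:prelims}

Let $\Sym$ denote the symmetric $n\times n$ matrices, and $\Sym_\Gamma$ those whose eigenvalues lie in $\Gamma$. The speed defines a smooth function $F$ on $\Sym_\Gamma$, invariant under orthogonal conjugation \cite{Gl}. Since $\Gamma$ and $f$ are convex and symmetric, $\Sym_\Gamma$ and $F$ are convex \cite{Da}. Dots denote derivatives in the matrix variable, so that $\dot F$ is positive definite and $\ddot F\geq0$. With $h$ the second fundamental form, we set
\[
\eL:=\dot F^{kl}\cd_k\cd_l\,,\qquad \langle\xi,\eta\rangle_F:=\dot F^{kl}\xi_k\eta_l\,,\qquad |\WW|_F^2:=\dot F^{kl}h^2_{kl}\,.
\]
Components refer to orthonormal frames evolving by $\pd_te_i=F\WW e_i$. The standard evolution equations \cite{An94} then read
\begin{equation}\label{eq:evol}
\begin{gathered}
\pd_t\,d\mu=-FH\,d\mu\,,\qquad (\pd_t-\eL)F=|\WW|_F^2F\,,\\
(\pd_t-\eL)h_{ij}=|\WW|_F^2h_{ij}+\ddot F(\cd_ih,\cd_jh)\,,
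\end{gathered}
\end{equation}
where $H=\tr\WW$. Since $\cd_k\cd_lX=-h_{kl}\nu$ and $\dot F^{kl}h_{kl}=F$, we also have
\begin{equation}\label{eq:position}
(\pd_t-\eL)X=0\,.
\end{equation}
The Ricci identity and the Gauss equation give Simons' identity in the form
\begin{equation}\label{eq:simons}
\cd_i\cd_jh_{kl}-\cd_j\cd_ih_{kl}=Z_{ijkl}:=h_{ik}h^2_{jl}-h_{jk}h^2_{il}+h_{il}h^2_{jk}-h_{jl}h^2_{ik}\,.
\end{equation}
In a principal frame, $Z_{ijij}=\kappa_i\kappa_j(\kappa_j-\kappa_i)$ (no summation).

Our basic object is the scale invariant tensor
\[
B:=\WW/F\,.
\]

\begin{lem}\label{lem:chain}
Let $U:\Sym\to\R$ be smooth and invariant under orthogonal conjugation, with $\dot U\leq0$. Then $u:=U(B)$ satisfies
\[
(\pd_t-\eL)u\leq\frac2F\langle\cd F,\cd u\rangle_F-\dot F^{kl}\ddot U(\cd_kB,\cd_lB)\,.
\]
\end{lem}

\begin{proof}
The reaction terms in \eqref{eq:evol} cancel in the quotient, leaving
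\[
(\pd_t-\eL)B_{ij}=\frac2F\langle\cd F,\cd B_{ij}\rangle_F+\frac1F\ddot F(\cd_ih,\cd_jh)\,.
\]
The last term is a non-negative definite matrix, so its contraction with $\dot U^{ij}$ is non-positive. Now apply the chain rule.
\end{proof}

As in \cite{AL}, fix a smooth function $\varphi:\R\to\R$ with $\varphi=0$ on $[0,\infty)$ and $\varphi''>0$ on $(-\infty,0)$. Then $\varphi>0$ and $\varphi'<0$ on $(-\infty,0)$.

The next statement, a case of the tensor maximum principle, serves only to show that the hypotheses of Theorem \ref{thm:CE} follow from conditions on the initial data.

\begin{prop}\label{prop:preserved}
The inequality $\kappa_1+\dots+\kappa_{m+1}\geq\beta F$ is preserved by \eqref{eq:CF}. If $\Gamma$ contains the positive cone, then every solution has a preserved cone.
\end{prop}

\begin{proof}
Let $K_0$ be the convex hull of the matrices representing $B(\cdot,0)$ in all orthonormal frames, and let $K_+:=K_0+\{A\in\Sym:A\geq0\}$. This closed convex set is an intersection of half-spaces $\{A:\tr(PA)\geq\theta\}$ with $P\geq0$. For each of them, the function
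\[
A\mapsto\int_{O(n)}\varphi\big(\tr(POAO^{-1})-\theta\big)\,dO
\]
is invariant, convex, non-increasing and non-negative, and it vanishes at $B(\cdot,0)$. By Lemma \ref{lem:chain} and the scalar maximum principle, it vanishes at $B(\cdot,t)$ for all $t$. Hence $B$ stays in $K_+$.

The first claim follows, since the sum of the lowest $m+1$ eigenvalues is concave and non-decreasing on $\Sym$. For the second, convexity and symmetry of $f$ give $F\geq H/n$. So $B$ stays in the compact set $K_+\cap\{\tr A\leq n\}$. If $\Gamma$ contains the positive cone, this set lies in the open convex cone $\Sym_\Gamma$, and we let $\Gamma_0$ be the cone generated by its eigenvalues.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{thm:CE}. Then $B$ takes values in the compact set $K\subset\Sym_\Gamma$ of matrices whose eigenvalues $z_1\leq\dots\leq z_n$ satisfy
\[
z\in\Gamma_0\,,\qquad f(z)=1\,,\qquad z_1+\dots+z_{m+1}\geq\beta\,.
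\]
Put $E:=|\cd\WW|/F$. By homogeneity, there are constants $\lambda>0$ and $C$ such that
\begin{equation}\label{eq:bounds}
\lambda I\leq\dot F\leq CI\,,\qquad|\WW|\leq CF\,,\qquad\frac{|\cd F|}{F}+|\cd\dot F|\leq CE\,.
\end{equation}

\section{The pinching function}\label{sec:pinching}

Let $\Gr$ be the Grassmannian of $(m+1)$-planes in $\R^n$, with its invariant probability measure. For $P\in\Gr$, write $\tr_PA$ for the trace of the quadratic form $A$ restricted to $P$. We define
\begin{equation}\label{eq:U}
U(A):=\int_{\Gr}\varphi\big(\tr_PA-c_m^{-1}\big)\,dP\,,\qquad u:=U(B)\,,\qquad G_m:=Fu\,.
\end{equation}
The function $U$ is smooth, invariant and non-negative. Since $\min_P\tr_PA$ is the sum of the lowest $m+1$ eigenvalues of $A$, the function $G_m$ has the form and the zero set required in Theorem \ref{thm:CE}. We shall use only two further facts about it.

\begin{props*}
For each $\varepsilon>0$ there is $\gamma=\gamma(n,f,\Gamma_0,\beta,\varepsilon)>0$ such that, wherever $u\geq\varepsilon$,
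\begin{enumerate}[(i)]
\item $(\pd_t-\eL)u\leq 2F^{-1}\langle\cd F,\cd u\rangle_F-\gamma E^2$; and
\item $|Z|^2\geq\gamma F^6$.
\end{enumerate}
\end{props*}

Both are obtained by compactness of $K_\varepsilon:=\{A\in K:U(A)\geq\varepsilon\}$.

\begin{lem}\label{lem:strict}
We have $\dot U\leq0$ everywhere, and $\ddot U$ is positive definite wherever $U>0$.
\end{lem}

\begin{proof}
The first claim holds because $\varphi'\leq0$. For $D\in\Sym$,
\[
\ddot U(D,D)=\int_{\Gr}\varphi''\big(\tr_PA-c_m^{-1}\big)(\tr_PD)^2\,dP\,.
\]
If $U(A)>0$, then the non-negative weight $\varphi''$ is positive on a non-empty open subset of $\Gr$. So $\ddot U(D,D)=0$ forces the analytic function $P\mapsto\tr_PD$ to vanish on an open set, and hence on all of the connected manifold $\Gr$. Every sum of $m+1$ eigenvalues of $D$ is then zero. As $m+1<n$, the eigenvalues are all equal, and so $D=0$.
\end{proof}

To pass from $\cd B$ to $\cd\WW$ we use the Codazzi equation in the customary way (cf.\ \cite[Lemma 2.3]{Hu84}, \cite[Lemma 3.3]{ALM}).

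\begin{prop}\label{prop:gradient}
Property (i) holds.
\end{prop}

\begin{proof}
Given $A\in K_\varepsilon$ and a totally symmetric $3$-tensor $\Theta$, set
\[
\xi_k:=\dot F^{ij}(A)\Theta_{kij}\,,\qquad (D_k)_{ij}:=\Theta_{kij}-\xi_kA_{ij}\,,\qquad Q_A(\Theta):=\dot F^{kl}\ddot U(D_k,D_l)\big|_A\,.
\]
By Lemma \ref{lem:strict}, $Q_A(\Theta)\geq0$, with equality only if $\Theta_{kij}=\xi_kA_{ij}$. In that case, in a basis diagonalising $A$,
\[
\xi_kz_i=\Theta_{kii}=\Theta_{iki}=\xi_iA_{ki}=0\qquad\text{for all } i\neq k\,.
\]
Since $z_{m+1}>0$ and $m+1<n$, at least two of the $z_i$ are non-zero. Hence $\xi=0$ and $\Theta=0$. By compactness, $Q_A(\Theta)\geq\gamma|\Theta|^2$ for all $A\in K_\varepsilon$ and some $\gamma>0$.

Now take $A=B$ and $\Theta=\cd h/F$, which is totally symmetric by the Codazzi equation. Then $D_k=\cd_kB$, and Lemma \ref{lem:chain} gives the claim.
\end{proof}

\begin{prop}\label{prop:zero}
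Property (ii) holds.
\end{prop}

\begin{proof}
Since $Z$ is a homogeneous cubic in $\WW$, it suffices to show that $U(A)=0$ whenever $A\in K$ and $Z(A)=0$. The non-zero eigenvalues of such a matrix coincide. As $z_1+\dots+z_{m+1}>0$, it follows that
\[
z=(\underbrace{0,\dots,0}_{k},r,\dots,r)\qquad\text{with}\quad r>0\quad\text{and}\quad k\leq m\,.
\]
Average the curvature vector of the unit cylinder $\R^m\times S^{n-m}$ over all permutations of its last $n-k$ entries. The result is $\frac{n-m}{(n-k)r}z$. Since $f$ is convex and $f(z)=1$, we obtain $\frac{n-m}{(n-k)r}\leq c_m$. Therefore
\[
z_1+\dots+z_{m+1}=(1+m-k)r\geq\Big(1+\frac{m-k}{n-m}\Big)r=\frac{n-k}{n-m}\,r\geq c_m^{-1}\,,
\]
which says that $U(A)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:CE}}\label{sec:proof}

Fix $\varepsilon>0$ and let $w:=\max\{u-\varepsilon,0\}$, which is bounded by $\max_KU$. Our aim is to bound $w^pF$ for some $p$. More generally, for $p\geq3$ and $N\geq1$ consider
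\[
V:=w^pF^N\,.
\]
This function is $C^2$, and it vanishes together with its first and second derivatives where $w=0$. Where $w>0$, Property (i), \eqref{eq:evol} and the product rule give
\begin{equation}\label{eq:V}
\begin{split}
\frac{(\pd_t-\eL)V}{V}\leq{}&N|\WW|_F^2-\frac{p\gamma}{w}E^2-p(p-1)\frac{|\cd w|_F^2}{w^2}\\
&-2p(N-1)\frac{\langle\cd w,\cd F\rangle_F}{wF}-N(N-1)\frac{|\cd F|_F^2}{F^2}\,.
\end{split}
\end{equation}

\begin{prop}\label{prop:integral}
For every $N\geq1$ there is $p\geq3$ such that
\[
\int_0^T\!\!\int_Mw^pF^{N+2}\,d\mu\,dt\leq\int_Mw^pF^N\,d\mu\,\Big|_{t=0}\,.
\]
\end{prop}

\begin{proof}
In this proof the positive constants $c$ and $C$ may depend on $n,f,\Gamma_0,\beta,\varepsilon$ and $N$, but not on $p$. Put $Y:=p|\cd w|/w$ where $w>0$, and $Y:=0$ elsewhere. By \eqref{eq:bounds} and \eqref{eq:V}, we have $|\cd V|\leq V(Y+CE)$ and
\begin{equation}\label{eq:a}
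(\pd_t-\eL)V\leq V\big(CF^2+CEY-cpE^2-cY^2\big)\,.
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:b}
\int\eL V\,d\mu=-\int\cd_k\dot F^{kl}\,\cd_lV\,d\mu\leq C\int V(EY+E^2)\,d\mu\,.
\end{equation}
Next we use Property (ii), then \eqref{eq:simons} with the antisymmetry of $Z$ in $i,j$, and integrate by parts again:
\begin{equation}\label{eq:c}
\begin{split}
\gamma\int VF^2\,d\mu\leq\int\frac{V}{F^4}|Z|^2\,d\mu&=2\int\frac{V}{F^4}Z^{ijkl}\cd_i\cd_jh_{kl}\,d\mu\\
&=-2\int\cd_i\Big(\frac{V}{F^4}Z^{ijkl}\Big)\cd_jh_{kl}\,d\mu\leq C\int V(EY+E^2)\,d\mu\,.
\end{split}
\end{equation}
The last step uses $|Z|\leq CF^3$ and $|\cd Z|\leq CF^3E$. Since $|FH|\leq CF^2$, the three estimates \eqref{eq:a}--\eqref{eq:c} combine to give
\begin{align*}
\frac{d}{dt}\int V\,d\mu+\int VF^2\,d\mu&=\int\big((\pd_t-\eL)V+\eL V+(F^2-FH)V\big)\,d\mu\\
&\leq\int V\big((C-cp)E^2+CEY-cY^2\big)\,d\mu\,.
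\end{align*}
The quadratic form in $(E,Y)$ on the right is non-positive once $p$ is large. Integrating in time completes the proof.
\end{proof}

The following maximum principle takes the place of the iteration. We write $\omega$ for the volume of the unit ball in $\R^{n+1}$, and set $R:=\max_M|X_0|$.

\begin{prop}\label{prop:ABP}
Let $v\in C^2(M\times[0,T))$ satisfy $(\pd_t-\eL)v\leq\psi$, where $\psi\geq0$ is continuous. Then
\[
\sup v\leq\max_Mv(\cdot,0)+2R+\frac{2}{\omega\lambda^n}\int_0^T\!\!\int_M\psi^{n+1}\,d\mu\,dt\,.
\]
\end{prop}

\begin{proof}
On $M\times(0,T)\times(-1,1)$, with last coordinate $y$, define
\[
\mathbf a:=\cd v+y\nu\in\R^{n+1}\,,\qquad\mathbf b:=v-\langle\mathbf a,X\rangle\,,\qquad S:=\cd^2v+yh\,,\qquad s:=\pd_tv+yF\,.
\]
Let $\Phi:=(\mathbf a,\mathbf b)$, a $C^1$ map into $\R^{n+2}$, and let $\Omega:=\{S\leq0,\ s\geq0\}$.

We first show that $\Phi(\Omega)$ contains every pair $(a,b)$ with
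\begin{equation}\label{eq:ab}
|a|<1\qquad\text{and}\qquad\max_Mv(\cdot,0)+R<b<\sup v-R\,.
\end{equation}
By \eqref{eq:position} and the maximum principle, $|\langle a,X\rangle|\leq R$ at all times. So the function $\zeta:=v-\langle a,X\rangle-b$ is negative at $t=0$ and positive somewhere. Let $t>0$ be the first time at which it vanishes, say at $x\in M$, and put $y:=\langle a,\nu(x,t)\rangle$. At this point $\cd\zeta=0$ and $\zeta=0$, which means that $\Phi(x,t,y)=(a,b)$. Moreover, $S=\cd^2\zeta\leq0$ and $s=\pd_t\zeta\geq0$, so $(x,t,y)\in\Omega$.

Next we compute the Jacobian of $\Phi$ with respect to $d\mu\,dt\,dy$. We have
\[
d\mathbf b+\langle X,d\mathbf a\rangle=dv-\langle\mathbf a,dX\rangle=s\,dt\,.
\]
By a row operation, $|\det D\Phi|$ is therefore $|s|$ times the Jacobian of $(x,y)\mapsto\mathbf a$. The latter equals $|\det S|$, because $\langle\pd_i\mathbf a,\pd_jX\rangle=S_{ij}$ and $\pd_y\mathbf a=\nu$.

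Finally, since $\dot F^{kl}h_{kl}=F$, the terms involving $y$ cancel in
\[
s+\dot F^{kl}(-S_{kl})=(\pd_t-\eL)v\leq\psi\,.
\]
On $\Omega$ both terms on the left are non-negative. Thus $0\leq s\leq\psi$ and $0\leq-S\leq\lambda^{-1}\psi I$ there. By \eqref{eq:ab} and the area formula,
\[
\omega\Big(\sup v-\max_Mv(\cdot,0)-2R\Big)\leq|\Phi(\Omega)|\leq\int_\Omega s\,|\det S|\,d\mu\,dt\,dy\leq\frac{2}{\lambda^n}\int_0^T\!\!\int_M\psi^{n+1}\,d\mu\,dt\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CE}]
Let $p$ be given by Proposition \ref{prop:integral} with $N=3n+1$, and set $v:=w^pF$. By \eqref{eq:V} with $N=1$,
\[
(\pd_t-\eL)v\leq|\WW|_F^2\,v\leq Cw^pF^3=:\psi\,.
\]
Since $w$ is bounded, $\psi^{n+1}\leq C'w^pF^{3n+3}$, and Proposition \ref{prop:integral} bounds the space-time integral of this function. Proposition \ref{prop:ABP} now gives $w^pF\leq\Lambda$, where $\Lambda$ depends only on $n,f,\Gamma_0,\beta,\varepsilon$ and $X_0$. At each point, therefore, either $u\leq2\varepsilon$ or $F\leq\Lambda\varepsilon^{-p}$. In both cases
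\[
G_m=Fu\leq2\varepsilon F+\Lambda\varepsilon^{-p}\max_KU\,.
\]
As $\varepsilon>0$ was arbitrary, the theorem follows.
\end{proof}

\begin{rem*}
The same argument proves the convexity estimate \eqref{eq:convexity}. Drop the hypothesis involving $\beta$, both from the theorem and from the definition of $K$. In \eqref{eq:U}, take $m=0$ and replace $c_m^{-1}$ by $0$. Every $A\in K$ has positive trace, since otherwise the convex symmetric cone $\Gamma$ would contain the origin. So $U(A)>0$ implies $z_1<0<z_n$. Hence $A$ has two non-zero eigenvalues and $Z(A)\neq0$, which is all that Propositions \ref{prop:gradient} and \ref{prop:zero} require. Section \ref{sec:proof} then applies unchanged.
\end{rem*}

\end{document}
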